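\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Dem}{\noindent{\sc Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{0.4cm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}

\title{On the Values of Differentials and the Tjurina Number of Space Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} 2020 Mathematics Subject Classification: 14H20 (primary), 14B07, 32S05 (secondary)\end{center}

\begin{center} keywords: Space curves, K\"ahler differentials, Tjurina number, Smoothing components.\end{center}

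\begin{abstract}
The Milnor and Tjurina numbers of a plane curve singularity satisfy the Dimca--Greuel inequality $\mu/\tau<4/3$. For a branch, this says that less than half of the gaps of the semigroup are values of differentials. We extend the inequality to all reduced curves. If the curve has embedding dimension $N$ and multiplicity $m$, then the differentials modulo torsion and exact forms span a space of dimension at most
$$\frac{(N-1)\mu+(N-3)(m-1)-(N-1)(N-2)}{2N},$$
and the same number bounds $\mu-e$, where $e$ is the Deligne number. For $N=2$ this gives the optimal constant $4/3$. Every singular reduced curve in $\C^3$, complete intersection or not, satisfies $\mu/\tau<3/2$. Every smoothable curve with $N\geq3$ satisfies $\mu/\tau<2-\frac1{N-1}$, and $\mu/\tau\leq\frac{2N}{N+1}+o(1)$ as $\mu\to\infty$.
\end{abstract}

\section{Introduction}

Let $C$ be a singular germ of reduced complex curve with $r$ branches, multiplicity $m$, embedding dimension $N$ and delta invariant $\delta$. Its Milnor number is $\mu=2\delta-r+1$ and its Tjurina number is $\tau=\dim_\C T^1_C$.

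When $C$ is a branch, the orders of its functions form the semigroup $\Gamma$, which has $\delta$ gaps. The orders of its differentials, increased by one, form a set $\Lambda\supseteq\Gamma\setminus\{0\}$. For plane branches, $\Lambda$ is the basis of the analytic classification of Hefez and Hernandes \cite{HH}, and $\mu-\tau=\sharp(\Lambda\setminus\Gamma)$. One would therefore like to know how many gaps of $\Gamma$ can belong to $\Lambda$.

In the plane there are estimates on both sides. Abreu and Hernandes \cite{AH} used semiroots to bound $\sharp(\Lambda\setminus\Gamma)$ from below (see also \cite{Abreu}). The upper bound $\mu-\tau<\mu/4$, proposed by Dimca and Greuel \cite{DG}, was obtained for branches in \cite{AABM}, \cite{GH} and \cite{Wang}, and for all plane curves by Almir\'on \cite{Almiron}. Recently Ma and Zuo \cite{MZ} found sharp bounds for $\mu/\tau$ for hypersurfaces of every dimension. These proofs rest on moduli of plane branches, on the double point $z^2=f(x,y)$ or on the Jacobian ideal of one equation.

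Outside the plane the classical estimates are weaker. Let $\lambda$ be the colength of the image of the K\"ahler differentials in the dualizing module, so that $\mu-\lambda=\sharp(\Lambda\setminus\Gamma)$ for a branch. Let $e$ be the Deligne number, which is the dimension of every smoothing component. For complete intersections $\lambda=e=\tau$. The lower bounds for $\lambda$ and $e$ of Buchweitz and Greuel (see \cite{BG} and \cite{Greuel}) yield $\mu/\tau<2$ for smoothable curves; compare \cite[Theorem 1.1]{DG}. In \cite[Problem 1]{Almiron}, Almir\'on asks for the best bound for complete intersections of given dimension and codimension, and he treats the space branches that have the semigroup of a plane branch.

Our purpose is to prove one inequality that is valid for all reduced curves and contains the Dimca--Greuel inequality as the case $N=2$:
\begin{equation}\label{main}
2N\cdot\max\{\mu-\lambda,\ \mu-e\}\ \leq\ (N-1)\mu+(N-3)(m-1)-(N-1)(N-2).
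\end{equation}
The proof uses only the parametrizations of $C$. It requires neither equations nor a resolution.

In Section 2 we view the functions on $C$ as $m$-tuples of Puiseux series, and we observe that the derivatives of the coordinates satisfy a Lipschitz condition. In Section 3 we express $\mu-\lambda$ and $\mu-e$ by lengths of the form $\ell(IW/I)$, where $I$ is a fractional ideal and $W$ is generated by those derivatives.

Section 4 bounds $\ell(IW/I)$ for every $I$. We replace the derivatives by generic Lipschitz functions and show that the relations among them are then almost balanced. This step is inspired by the balanced Saito bases of generic plane branches found by Genzmer \cite{Genzmer} and used in \cite{GH}. We then multiply relations that hold on some parametrizations by functions that vanish on others, as in Castelnuovo's argument for Hilbert functions of points. This leads to (\ref{main}), which is Theorem \ref{principal}.

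In Section 5 we turn to smoothable curves. In particular we obtain
$$3\tau\geq2\mu+1\quad\mbox{for every singular reduced curve in }\C^3 .$$
The constant that we get is optimal for $N=2$. We do not claim that it is optimal for $N\geq3$, so the exact constant in Almir\'on's problem is not determined here.

\section{Reduced curves and Lipschitz functions}

None of the invariants above changes under completion, so we work with the complete local ring $\Oo$ of $C$. Let $\mathfrak m$ be its maximal ideal, $Q$ its total ring of fractions and $\Ob=\prod_{k=1}^r\C[[s_k]]$ its normalization. We write $\ell$ for dimension over $\C$; thus $\delta=\ell(\Ob/\Oo)$. A {\it fractional ideal} is a finitely generated $\Oo$-submodule of $Q$ that contains a unit of $Q$.

Choose generators $x,y_1,\ldots,y_{N-1}$ of $\mathfrak m$ with $x$ general. Then $x\Ob=\mathfrak m\Ob$, and we may assume that $x=s_k^{m_k}$ on the $k$-th branch, where $\sum m_k=m$. The ring $\Oo$ is free of rank $m$ over $A=\C[[x]]$. As $\Oo/x\Oo$ has length $m$ and embedding dimension $N-1$, we have $2\leq N\leq m$.

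Fix a common multiple $n$ of $m_1,\ldots,m_r$ and put
$$x=t^n,\qquad B=\C[[t]],\qquad K=\C((t)),\qquad \nu=ord_t .$$
The $m$ Puiseux parametrizations $s_k\mapsto\eta\, t^{n/m_k}$, with $\eta^{m_k}=1$, identify $Q\otimes_AB$ with $K^m$. They commute with $\frac{d}{dx}=\frac{1}{nt^{n-1}}\frac{d}{dt}$. We regard $u\in K^m$ as a function on $\{1,\ldots,m\}$ with values $u(j)$, and the elements of $B$ as constant functions. We set
$$R=\Oo\otimes_AB\subseteq B^m .$$

If $F$ is a free $B$-module of finite rank and $P\subseteq F$ is a submodule of the same rank, we write $[F:P]=\ell(F/P)$. For a surjection $\pi:F\to F'$ of free modules with kernel $H$ we have
\begin{equation}\label{add}
[F:P]=[F':\pi(P)]+[H:P\cap H].
\end{equation}

\begin{lemma}\label{indice}
We have $[B^m:R]=\frac n2(\mu+m-1)$. Moreover, there are $g_1,\ldots,g_m\in R$ with $g_j(i)=0$ for $i<j$ and $\sum_{j=1}^m\nu(g_j(j))=[B^m:R]$.
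\end{lemma}
\Dem Evaluate the $A$-basis $1,s_k,\ldots,s_k^{m_k-1}$ of $\C[[s_k]]$ at the $m_k$ parametrizations of the $k$-th branch. The resulting Vandermonde determinant has order $\frac{n}{m_k}\binom{m_k}{2}=\frac n2(m_k-1)$. Hence $[B^m:\Ob\otimes_AB]=\frac n2(m-r)$. As $B$ is free of rank $n$ over $A$, we get
$$[B^m:R]=n\delta+\frac n2(m-r)=\frac n2(\mu+m-1).$$

Among the elements of $R$ that vanish at $1,\ldots,j-1$, take $g_j$ of least order at $j$. The last equality of the statement follows from (\ref{add}) applied to the projections $B^j\to B^{j-1}$. \cqd

The functions $y_i$ generate $K^m$ as a $K$-algebra, so they separate the points of $\{1,\ldots,m\}$. A general $\C$-linear combination $y$ of them therefore satisfies
\begin{equation}\label{geral}
\nu(y(j)-y(k))=\min_i\nu(y_i(j)-y_i(k))<\infty\qquad\mbox{for all }j\neq k.
\end{equation}
We fix such a $y\in R$ and put $z=y/x\in B^m$.

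\begin{definition}
A function $u\in B^m$ is called Lipschitz if $u(j)-u(k)\in(z(j)-z(k))B$ for all $j,k$. The $B$-module of Lipschitz functions is denoted by $L$.
\end{definition}

Conditions of this kind describe the Lipschitz saturation of Pham and Teissier \cite{PT}. We need only the next two facts.

\begin{lemma}\label{derivada}
The functions $y_i'=dy_i/dx$ belong to $L$.
\end{lemma}
\Dem For $h\in K$ we have $\nu(dh/dx)\geq\nu(h)-n$. Since $y_i\in xB^m$, this gives $y_i'\in B^m$. By (\ref{geral}) it also gives
$$\nu(y_i'(j)-y_i'(k))\geq\nu(y(j)-y(k))-n=\nu(z(j)-z(k)).$$
\cqd

\begin{lemma}\label{divisao}
If $f,h\in L$ both vanish at $j$, then $fh=(z-z(j))u$ for some $u\in L$.
\end{lemma}
\Dem Put $\zeta=z-z(j)$. Define $u(j)=0$ and $u(k)=f(k)h(k)/\zeta(k)$ for $k\neq j$. By hypothesis $f(k)/\zeta(k)$ and $h(k)/\zeta(k)$ lie in $B$. In particular $u(k)-u(j)\in\zeta(k)B$. For $k,l\neq j$ we have
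$$u(k)-u(l)=\frac{f(k)}{\zeta(k)}\big(h(k)-h(l)\big)+\frac{h(l)}{\zeta(l)}\big(f(k)-f(l)\big)-\frac{f(k)}{\zeta(k)}\,\frac{h(l)}{\zeta(l)}\big(\zeta(k)-\zeta(l)\big),$$
and each of the three terms lies in $(z(k)-z(l))B$. \cqd

\section{Differential forms on $C$}

Let $\Omega$ and $\overline\Omega$ be the modules of (continuous) K\"ahler differentials of $\Oo$ and $\Ob$. Let $\omega\supseteq\overline\Omega$ be the dualizing module, viewed as a module of meromorphic forms. The kernel of $\Omega\to\overline\Omega$ is the torsion submodule, whose length we denote by $\tau'$. The image is $W\,dx$, where
$$W=\Oo+\Oo y_1'+\cdots+\Oo y_{N-1}'\subseteq\Ob .$$
We set
$$\lambda=\ell\left(\frac{\omega}{W\,dx}\right)\qquad\mbox{and}\qquad e=3\delta-\ell\left(\frac{Der(\Ob)}{Der(\Oo)}\right).$$

The following facts are classical. For the first two see \cite{BG}, or the summary in \cite[Section 2]{DG}. The third is Deligne's formula \cite{Deligne}; see also \cite[Theorem 2.44]{Survey}.

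\begin{theorem}[Buchweitz--Greuel, Deligne]\label{classico} For a reduced curve singularity $C$:
\begin{enumerate}
\item $\ell(\omega/\overline\Omega)=\delta$ and $\ell(\omega/d\Oo)=\mu$.
\item If $C$ is smoothable, then $\tau'\geq\lambda$.
\item Every smoothing component of the semiuniversal base of $C$ has dimension $e$. In particular, $\tau\geq e$ if $C$ is smoothable.
\end{enumerate}
\end{theorem}

Thus $\mu-\lambda=\ell(W\,dx/d\Oo)$ counts the differentials modulo torsion and exact forms. For a branch, the values of $W\,dx$ and of $d\Oo$ are $\Lambda$ and $\Gamma\setminus\{0\}$, so $\mu-\lambda=\sharp(\Lambda\setminus\Gamma)$.

After division by $dx$, the module $\omega$ is a fractional ideal. This allows us to treat $\lambda$ and $e$ together.

\begin{proposition}\label{formulas} We have
$$\mu-\lambda=\ell(W/\Oo)-(m-1)\qquad\mbox{and}\qquad\mu-e=\ell(\omega W/\omega)-(m-1).$$
\end{proposition}
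\Dem On the $k$-th branch $dx=m_ks_k^{m_k-1}ds_k$, so $\ell(\overline\Omega/\Ob\,dx)=m-r$. The chain $W\,dx\subseteq\Ob\,dx\subseteq\overline\Omega\subseteq\omega$ gives
$$\lambda=\big(\delta-\ell(W/\Oo)\big)+(m-r)+\delta=\mu+m-1-\ell(W/\Oo).$$

For $a\in Q$, the derivation $a\frac{d}{dx}$ preserves $\Oo$ if and only if $a,ay_1',\ldots,ay_{N-1}'\in\Oo$, that is, $a\in(\Oo:W)$. It preserves $\Ob$ if and only if $a\in\prod_ks_k^{m_k-1}\C[[s_k]]$. Hence
$$\ell\big(Der(\Ob)/Der(\Oo)\big)=\delta+\ell\big(\Oo/(\Oo:W)\big)-(m-r),$$
and so $e=\mu+m-1-\ell(\Oo/(\Oo:W))$. Finally, $(\omega:\omega)=\Oo$ and $(\omega:\omega W)=(\Oo:W)$. Duality with respect to $\omega$ preserves relative lengths of fractional ideals, so $\ell(\Oo/(\Oo:W))=\ell(\omega W/\omega)$. \cqd

\begin{remark}\label{trivial}
A general element $a$ of a fractional ideal $I$ satisfies $I\Ob=a\Ob$. Then $a\Oo\subseteq I\subseteq IW\subseteq a\Ob$, whence $\ell(IW/I)\leq\delta$. As $r\leq m$, we recover the classical estimate
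$$2\max\{\mu-\lambda,\ \mu-e\}\leq2\delta-2(m-1)\leq\mu-(m-1).$$
\end{remark}

\section{Relating the modules $I$ and $IW$}

We fix an integer $p$ with $2\leq p\leq m$ and an $R$-submodule $M\subseteq B^m$ of rank $m$ over $B$. In the application $p=N$.

Given $w=(w_1,\ldots,w_{p-1})\in L^{p-1}$ we put $w_0=1$. For $a=(a_0,\ldots,a_{p-1})$ in the direct sum $M^p$ we write
$$\langle a,w\rangle=\sum_{i=0}^{p-1}a_iw_i\in B^m\qquad\mbox{and}\qquad a(j)=(a_0(j),\ldots,a_{p-1}(j))\in B^p .$$
We want an upper bound for $\ell(M(w)/M)$, where $M(w)=\{\langle a,w\rangle;\ a\in M^p\}$.

\subsection{Generic Lipschitz functions}

Choose $q$ with $t^qB^m\subseteq M$. For $S\subseteq\{1,\ldots,m\}$, a subscript $S$ will denote the image under restriction to $S$. Consider the linear map of finite dimensional $\C$-vector spaces
$$\Phi^S_w:(M/t^qM)^{p-1}\longrightarrow B^S/M_S,\qquad(a_1,\ldots,a_{p-1})\mapsto\sum_{i\geq1}a_iw_i .$$
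Its image is $M(w)_S/M_S$.

\begin{definition}
We call $w\in L^{p-1}$ generic if, for every $S$, the rank of $\Phi^S_w$ is the largest possible as $w$ ranges over $L^{p-1}$.
\end{definition}

The map $\Phi_w^S$ depends linearly on the class of $w$ in the finite dimensional space $(L/t^qL)^{p-1}$. Each of the finitely many sets $S$ thus imposes a nonempty Zariski open condition, and generic elements exist. The next lemma is the usual description of the tangent space to a determinantal locus.

\begin{lemma}\label{tangente}
Let $w$ be generic and let $a\in M^p$ satisfy $\langle a,w\rangle=0$ on $S$. For any $u=(u_1,\ldots,u_{p-1})\in L^{p-1}$ there is $b\in M^p$ such that
$$\sum_{i\geq1}a_iu_i=\langle b,w\rangle\quad\mbox{on }S.$$
\end{lemma}
\Dem Put $\Phi=\Phi_w^S$ and $\Psi=\Phi^S_u$, and let $\overline a$ be the class of $(a_1,\ldots,a_{p-1})$. Then $\Phi(\overline a)=0$, and we must show that $\Psi(\overline a)$ lies in the image of $\Phi$.

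Suppose it does not, and let $\Phi(v_1),\ldots,\Phi(v_\rho)$ be a basis of that image. For small $\sigma\in\C\setminus\{0\}$ the vectors
$$(\Phi+\sigma\Psi)(v_1),\ \ldots,\ (\Phi+\sigma\Psi)(v_\rho),\quad\sigma^{-1}(\Phi+\sigma\Psi)(\overline a)=\Psi(\overline a)$$
are independent. Then $\Phi^S_{w+\sigma u}=\Phi+\sigma\Psi$ has rank greater than $\rho$, which contradicts the genericity of $w$. \cqd

\subsection{Relations among generic functions}

In this subsection $w$ is generic. For $0\leq j\leq m$ put $S_j=\{j+1,\ldots,m\}$. For $1\leq j\leq m$ define
\begin{align*}
\theta_j&=\min\big\{\nu(\langle a,w\rangle(j));\ a\in M^p,\ \langle a,w\rangle=0\mbox{ on }S_j\big\},\\
H_j&=\Big\{c\in B^p;\ \sum_{i\geq0}c_iw_i(j)=0\Big\},\\
E_j&=\big\{a(j);\ a\in M^p,\ \langle a,w\rangle=0\mbox{ on }S_j\cup\{j\}\big\}.
\end{align*}
The number $\theta_j$ is finite because $M$ has rank $m$. Since $w_0=1$, the module $H_j$ is free of rank $p-1$, and $E_j$ is a $B$-submodule of it. Applying (\ref{add}) to the restrictions $B^{S_{j-1}}\to B^{S_j}$ we find
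\begin{equation}\label{soma}
\sum_{j=1}^m\theta_j=[B^m:M(w)].
\end{equation}

The main point of the proof is that one relation attaining $\theta_j$ produces relations in all directions of $H_j$, at the cost of a single factor $x$.

\begin{proposition}\label{balanceado}
For $1\leq j\leq m$ we have $t^{\theta_j+n}H_j\subseteq E_j$ and
$$[H_j:E_j]\leq(p-1)\theta_j+n\min\{p-1,\ m-j\}.$$
\end{proposition}
\Dem Take $a\in M^p$ that attains the minimum $\theta_j$, and put
$$\alpha=\sum_{i\geq0}w_i(j)\,a_i\in M,\qquad h_i=w_i-w_i(j)\in L\quad(i\geq1).$$
Then $\langle a,w\rangle=\alpha+\sum_{i\geq1}a_ih_i$ and $h_i(j)=0$. Consequently
\begin{equation}\label{alfa}
\nu(\alpha(j))=\theta_j\qquad\mbox{and}\qquad\alpha=-\sum_{i\geq1}a_ih_i\quad\mbox{on }S_j .
\end{equation}

Let $c\in H_j$. The function $f=\sum_{i\geq0}c_iw_i$ is Lipschitz and vanishes at $j$. By Lemma \ref{divisao} there are $u_i\in L$ with $fh_i=(z-z(j))u_i$. By Lemma \ref{tangente} there is $b\in M^p$ with $\langle b,w\rangle=\sum_{i\geq1}a_iu_i$ on $S_j$. Since $y-y(j)\in R$, the element
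$$a^*=x\alpha\,c+(y-y(j))\,b$$
belongs to $M^p$, and
$$\langle a^*,w\rangle=x\alpha f+(y-y(j))\langle b,w\rangle .$$
Both summands vanish at $j$. On $S_j$, by (\ref{alfa}), the second summand equals
$$x(z-z(j))\sum_{i\geq1}a_iu_i=xf\sum_{i\geq1}a_ih_i=-x\alpha f .$$
Thus $\langle a^*,w\rangle=0$ on $S_j\cup\{j\}$, and $a^*(j)=t^n\alpha(j)c$ lies in $E_j$. This proves the inclusion.

Now let $H'=H_j\cap H_{j+1}\cap\cdots\cap H_m$. The quotient $H_j/H'$ embeds in $B^{m-j}$, so it is free of some rank $d\leq\min\{p-1,m-j\}$. Write $H_j=H'\oplus H''$. If $c\in H'$, then $f$ vanishes on $S_j\cup\{j\}$, and so does $\langle\alpha c,w\rangle=\alpha f$. Hence $\alpha(j)c\in E_j$. It follows that
$$E_j\supseteq t^{\theta_j}H'\oplus t^{\theta_j+n}H'',$$
and the last module has index $(p-1)\theta_j+nd$ in $H_j$. \cqd

\subsection{Main results}

We now pass from $M(w)$ to $M^p$, one parametrization at a time.

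\begin{theorem}\label{reticulado}
For every $w\in L^{p-1}$, generic or not, we have
$$\ell\left(\frac{M(w)}{M}\right)\leq\frac{p-1}{p}\left([B^m:R]+n\Big(m-\frac p2\Big)\right).$$
\end{theorem}
\Dem The left side is the rank of $\Phi_w^{S_0}$, so we may assume that $w$ is generic. For $0\leq j\leq m$ consider $F_j=(B^p)^j\times B^{m-j}$ and its submodule of full rank
$$P_j=\Big\{\big(a(1),\ldots,a(j),\ \langle a,w\rangle(j+1),\ldots,\langle a,w\rangle(m)\big);\ a\in M^p\Big\}.$$
At the two ends we have
$$[F_0:P_0]=[B^m:M(w)]\qquad\mbox{and}\qquad[F_m:P_m]=p\,[B^m:M].$$

For $j\geq1$ let $\pi_j:F_j\to F_{j-1}$ be the map that replaces the $j$-th entry $c\in B^p$ by $\sum_ic_iw_i(j)$. It is surjective and maps $P_j$ onto $P_{j-1}$. Its kernel is a copy of $H_j$ placed in the $j$-th entry.

Let $g_j$ be as in Lemma \ref{indice}, and let $a\in M^p$ satisfy $\langle a,w\rangle=0$ on $S_j\cup\{j\}$. Then $g_ja\in M^p$ satisfies the same condition and also vanishes at $1,\ldots,j-1$. Therefore $P_j\cap H_j\supseteq g_j(j)E_j$. By (\ref{add}) and Proposition \ref{balanceado},
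$$[F_j:P_j]-[F_{j-1}:P_{j-1}]\leq(p-1)\big(\theta_j+\nu(g_j(j))\big)+n\min\{p-1,\ m-j\}.$$

As $p\leq m$, we have $\sum_{j=1}^m\min\{p-1,m-j\}=(p-1)(m-\frac p2)$. Adding the inequalities and using (\ref{soma}) and Lemma \ref{indice}, we get
$$p\,[B^m:M]-[B^m:M(w)]\leq(p-1)\left([B^m:M(w)]+[B^m:R]+n\Big(m-\frac p2\Big)\right).$$
This is the assertion, because $\ell(M(w)/M)=[B^m:M]-[B^m:M(w)]$. \cqd

\begin{example}\label{otimo}
The factor $\frac{p-1}{p}$ in Theorem \ref{reticulado} cannot be lowered for any $p$. Let $C$ consist of $m=pk$ lines in a plane and take $n=1$. The $z(j)$ are distinct complex numbers, so $L=B^m$. The part of degree $d$ of $R$ is $t^d$ times the space of polynomials in $z$ of degree at most $d$.

Take $M=R$ and $w_i=z^{ik}$. In degree $d$, the modules $R$ and $R(w)$ have dimensions $\min\{m,d+1\}$ and $\min\{m,p(d+1)\}$. Hence $\ell(R(w)/R)=\frac{p-1}{p}\cdot\frac{m^2}{2}$, while the upper bound is $\frac{p-1}{p}\cdot\frac{m^2+m-p}{2}$.
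\end{example}

Returning to $C$, we improve the estimate $\ell(IW/I)\leq\delta$ of Remark \ref{trivial}.

\begin{corollary}\label{ideais}
Every fractional ideal $I$ of $\Oo$ satisfies
$$\ell\left(\frac{IW}{I}\right)\leq\frac{N-1}{2N}\,(\mu+3m-N-1).$$
\end{corollary}
\Dem After multiplying by a power of $x$ we may suppose $I\subseteq\Ob$. Take $p=N$, $M=I\otimes_AB$ and $w=(y_1',\ldots,y_{N-1}')$, which lies in $L^{N-1}$ by Lemma \ref{derivada}. Then $M(w)=IW\otimes_AB$, so $\ell(M(w)/M)=n\,\ell(IW/I)$. Now apply Theorem \ref{reticulado}, insert the value of $[B^m:R]$ from Lemma \ref{indice}, and divide by $n$. \cqd

\begin{theorem}\label{principal}
Let $C$ be a singular reduced curve germ of embedding dimension $N$ and multiplicity $m$. Then
$$\max\{\mu-\lambda,\ \mu-e\}\leq\frac{(N-1)\mu+(N-3)(m-1)-(N-1)(N-2)}{2N}.$$
If $C$ is a branch, the right side is an upper bound for $\sharp(\Lambda\setminus\Gamma)$.
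\end{theorem}
\Dem Apply Corollary \ref{ideais} to $I=\Oo$ and to $I=\omega$. By Proposition \ref{formulas}, both $2N(\mu-\lambda)$ and $2N(\mu-e)$ are at most
$$(N-1)(\mu+3m-N-1)-2N(m-1),$$
and this number equals $(N-1)\mu+(N-3)(m-1)-(N-1)(N-2)$. \cqd

The multiplicity can be eliminated in two ways.

\begin{corollary}\label{semmult} Fix $N\geq3$.
\begin{enumerate}
\item Every reduced curve of embedding dimension $N$ satisfies $\min\{\lambda,e\}>\frac{N-1}{2N-3}\,\mu$.
\item For every $\varepsilon>0$ there is $\mu_0=\mu_0(N,\varepsilon)$ such that $\min\{\lambda,e\}>\left(\frac{N+1}{2N}-\varepsilon\right)\mu$ for all such curves with $\mu\geq\mu_0$.
\end{enumerate}
\end{corollary}
\Dem Put $X=\mu-\min\{\lambda,e\}$. Adding $N-3$ times the inequality of Remark \ref{trivial} to (\ref{main}) gives
$$(4N-6)X\leq(2N-4)\mu-(N-1)(N-2)<(2N-4)\mu,$$
which is the first claim.

For the second, by Theorem \ref{principal} it suffices to show that $m/\mu\to0$ uniformly as $\mu\to\infty$. For each $k\geq1$, the map $\Oo\to\Ob/x^k\Ob$ factors through $\Oo/\mathfrak m^k$, and its target has length $km$. Since $\delta\geq r-1$, we obtain
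$$\mu\geq\delta\geq km-\binom{k+N-1}{N}.$$
Thus $\frac m\mu\leq\frac1k+\frac1{k\mu}\binom{k+N-1}{N}$ for every $k$, as required. \cqd

\section{Smoothable curves and curves in $\C^3$}

For a smoothable curve, Theorem \ref{classico} gives $\tau\geq e$ and $\tau'\geq\lambda$. Together with Theorem \ref{principal} and Corollary \ref{semmult}, this proves the following statement. It applies in particular to all complete intersections.

\begin{theorem}\label{suavizavel}
Let $C$ be a singular smoothable reduced curve germ of embedding dimension $N$. The Tjurina number, the length of the torsion of $\Omega$ and the dimension of every smoothing component are all at least
$$\frac{(N+1)\mu-(N-3)(m-1)+(N-1)(N-2)}{2N}.$$
If $N\geq3$, then
$$\frac\mu\tau<2-\frac1{N-1},$$
and $\frac\mu\tau\leq\frac{2N}{N+1}+o(1)$ as $\mu\to\infty$ with $N$ fixed.
\end{theorem}

All reduced curves in $\C^3$ and all reduced Gorenstein curves in $\C^4$ are smoothable (see \cite{GL} for instance). In these cases the theorem reads as follows.

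\begin{center}
\begin{tabular}{|c|c|c|}
\hline
curves & inequality & quotient\\
\hline
$N=2$ & $4\tau\geq3\mu+m-1$ & $\mu/\tau<4/3$\\
\hline
$N=3$ & $3\tau\geq2\mu+1$ & $\mu/\tau<3/2$\\
\hline
$N=4$, Gorenstein & $8\tau\geq5\mu-m+7$ & $\mu/\tau<5/3$\\
\hline
\end{tabular}
\end{center}

\begin{example}
The first row reproves the inequality of Dimca and Greuel. For the curves $x^{2k+1}+y^{2k+1}+x^{k+1}y^{k+1}=0$ they found in \cite{DG} that $\mu=4k^2$ and $\mu-\tau=(k-1)^2$. Our bound gives $\mu-\tau\leq k^2-\frac k2$, so its leading term is exact for $N=2$.
\end{example}

\begin{remark}
The only property of the derivatives $y_i'$ used in Section 4 is that they are Lipschitz. Example \ref{otimo} shows that this property alone cannot give a factor smaller than $\frac{N-1}{N}$. It does not show that the factor is optimal for actual derivatives when $N\geq3$, since these also satisfy the linear relations obtained by differentiating the equations of $C$.
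\end{remark}

We close with the statement for curves in three-space, where no further hypothesis is needed.

\begin{theorem}
Every singular reduced curve germ $C\subset(\C^3,0)$ satisfies
$$3\tau\geq2\mu+1\qquad\mbox{and}\qquad3\tau'\geq2\mu+1 .$$
In particular $\mu/\tau<3/2$. If $C$ is a branch, then less than two thirds of the gaps of $\Gamma$ are values of differentials:
$$\sharp(\Lambda\setminus\Gamma)\leq\frac{2\,\sharp(\mathbb N\setminus\Gamma)-1}{3}.$$
\end{theorem}
\Dem Put $X=\max\{\mu-\lambda,\mu-e\}$. If $N=3$, Theorem \ref{principal} gives $3X\leq\mu-1$. If $N=2$, it gives $X<\mu/4<\mu/3$, so again $3X\leq\mu-1$ because $X$ is an integer. As $C$ is smoothable, $\tau\geq e\geq\mu-X$ and $\tau'\geq\lambda\geq\mu-X$, which proves the first two inequalities. For a branch, $\sharp(\Lambda\setminus\Gamma)=\mu-\lambda\leq X$ and $\mu=2\,\sharp(\mathbb N\setminus\Gamma)$. \cqd

\end{document}
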